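\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{On Riesz Means and Kac's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harrell and Hermi that the
Berezin-Li-Yau inequality for Riesz means of Dirichlet eigenvalues is
equivalent to Kac's inequality for the partition function. The proof
slides a small copy of the domain around inside the domain itself. It
needs no commutators, Fourier analysis, or spectral asymptotics. It
carries an arbitrary constant from either inequality to the other, and it
applies to all orders $\rho\ge1$, where the original argument required
$\rho\ge2$.
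\end{abstract}

\maketitle

\tableofcontents

\section{Riesz Means, Partition Functions, and Their Constants}

Let $\Omega\subset\rz^d$, $d\ge1$, be a nonempty bounded open set, with no
assumption on its boundary. The Dirichlet Laplacian on $\Omega$ has
eigenvalues
\[
0<\lambda_1\le\lambda_2\le\dots\to\infty
\]
and an orthonormal basis of eigenfunctions $u_1,u_2,\dots$. The only fact
about it that we need is the eigenfunction expansion: for
$v\in H^1_0(\Omega)$,
\begin{equation}\label{expansion}
\sum_j|\langle u_j,v\rangle|^2=\|v\|^2,\qquad
\sum_j\lambda_j|\langle u_j,v\rangle|^2=\|\nabla v\|^2 .
\end{equation}

Two functions of the spectrum concern us, the Riesz mean of order $\rho$
and the partition function,
\[
R_\rho(z)=\sum_j(z-\lambda_j)_+^\rho,\qquad Z(t)=\sum_je^{-\lambda_jt}.
\]
Each obeys a classical bound. With $A=|\Omega|$, Kac's inequality
\cite{Kac} is
\begin{equation}\label{kac}
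Z(t)\le\frac{A}{(4\pi t)^{d/2}}\qquad\text{for all }t>0,
\end{equation}
and the Berezin-Li-Yau inequality \cite{Ber}, \cite{LY}, for $\rho\ge1$, is
\begin{equation}\label{bly}
R_\rho(z)\le L^{cl}_{\rho,d}\,A\,z^{\rho+d/2}\qquad\text{for all }z>0,
\end{equation}
where
\begin{equation}\label{classical}
L^{cl}_{\rho,d}=\frac{\Gamma(1+\rho)}{(4\pi)^{d/2}\,\Gamma(1+\rho+d/2)}.
\end{equation}
Harrell and Hermi \cite{HH} showed that for $\rho\ge2$ each of these bounds
can be derived from the other. We prove their theorem in the following
form. The constant is left free, so the statement says more than that both
classical bounds are true.

\begin{theorem}\label{main}
Let $\rho\ge1$ and $A>0$. Then \eqref{kac} holds if and only if
\eqref{bly} holds.
\end{theorem}

The passage from \eqref{bly} to \eqref{kac} is a Laplace transform. The
difficulty is the return trip, which, as Geisinger and Weidl point out
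\cite{GW}, requires further information about the spectrum. In \cite{HH}
that information is the monotonicity of $R_\rho(z)/z^{\rho+d/2}$ for
$\rho\ge2$. Commutator sum rules give Yang's inequality \cite{HS1}, Riesz
iteration raises its order, and the resulting differential inequality is
integrated \cite{HH0}. A shifted Laplace transform and the short-time
asymptotics of $Z$ then finish the proof. The last stage can be shortened
by appealing to Weyl's law \cite{GW}, \cite{HS2}, but the sum rules remain.
A second route is to prove \eqref{bly} outright for $A=|\Omega|$ with the
Fourier transform \cite{Ber}, \cite{Lap}. To reach Theorem~\ref{main} that
way one also needs an estimate in the opposite direction, showing that
\eqref{kac} forces $A\ge|\Omega|$; such estimates are obtained in
\cite{HPS} from plane waves with boundary cutoffs. (A recent proof of
\eqref{bly} in the plane \cite{Spe} uses both sum rules and Weyl's law.)

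Our observation is that much less than monotonicity will do. It is enough
that no value of $R_\rho(z)/z^{\rho+d/2}$ exceed its lower limit at
infinity, and this follows from one comparison of $\Omega$ with a small
copy of itself. No spectrum is computed, and the constant in \eqref{bly}
comes entirely from the hypothesis \eqref{kac}.

The ingredients of the comparison are old. Placing small copies of one
domain inside another is P\'olya's method for tiling domains \cite{Pol},
which Urakawa extended to packings \cite{Ura}. Combining convexity with
Bessel's inequality goes back to Berezin \cite{Ber} (see also \cite{Lap}),
and our use of it is an instance of the averaged variational principle of
Harrell and Stubbe, as presented in \cite{HPS}. Averages over the
translates of a domain appear in Lieb's work on intersections \cite{Lieb}
and in the theory of thermodynamic limits \cite{HLS}. What we add is the
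use of the domain's own rescaled eigenfunctions, in all positions at once,
as a substitute for the monotonicity theorem.

Section~\ref{equiv} contains the whole proof. In Section~\ref{constant} we
recover the sharp value $A=|\Omega|$ from the same comparison, and in
Section~\ref{remarks} we comment on monotonicity and on the range of
$\rho$.

\section{The Equivalence of the Two Inequalities}\label{equiv}

Fix $\rho\ge1$ and set
\[
B_\Omega(z)=\frac{R_\rho(z)}{L^{cl}_{\rho,d}\,z^{\rho+d/2}},\qquad
K_\Omega(t)=(4\pi t)^{d/2}Z(t).
\]
Then \eqref{bly} reads $B_\Omega\le A$ and \eqref{kac} reads
$K_\Omega\le A$.

\subsection{Kac from Berezin-Li-Yau}\label{easy}

As in \cite{HH}, we begin with
\[
\int_0^\infty e^{-tw}(w-\lambda_j)_+^\rho\,dw
=\Gamma(1+\rho)\,t^{-1-\rho}e^{-\lambda_jt}.
\]
Summing over $j$, substituting $w=s/t$, and using \eqref{classical}, we get
\begin{equation}\label{average}
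K_\Omega(t)=\int_0^\infty B_\Omega(s/t)\,p(s)\,ds,\qquad
p(s)=\frac{s^{\rho+d/2}e^{-s}}{\Gamma(1+\rho+d/2)}.
\end{equation}
Since $p$ is a probability density, $B_\Omega\le A$ implies
$K_\Omega\le A$.

\subsection{High energies from low energies}

Theorem~\ref{main} needs only the case $\omega=\Omega$ of the next lemma,
but a second set costs nothing.

\begin{lemma}\label{slide}
Let $\omega,\Omega\subset\rz^d$ be nonempty bounded open sets. For every
$z>0$,
\begin{equation}\label{key}
\frac{B_\omega(z)}{|\omega|}\le
\liminf_{w\to\infty}\frac{B_\Omega(w)}{|\Omega|}.
\end{equation}
\end{lemma}

\par\noindent\textbf{Proof.}
Let $\mu_k$ and $f_k$ be the Dirichlet eigenvalues and orthonormal
eigenfunctions of $\omega$, and choose $r$ with $|x|\le r$ on $\omega$.
Given $w>0$, put
\[
\eps=\sqrt{z/w},\qquad
\Omega_\eps=\{y\in\Omega:\operatorname{dist}(y,\partial\Omega)>\eps r\}.
\]
If $y\in\Omega_\eps$, then $y+\eps\omega\subset\Omega$. The functions
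$v_k(x)=\eps^{-d/2}f_k((x-y)/\eps)$, extended by zero outside
$y+\eps\omega$, are therefore orthonormal elements of $H^1_0(\Omega)$, with
$\|\nabla v_k\|^2=w\mu_k/z$. By \eqref{expansion}, $\mu_k/z$ is the mean of
the numbers $\lambda_j/w$ with weights $|\langle u_j,v_k\rangle|^2$. Since
$s\mapsto(1-s)_+^\rho$ is convex,
\[
\Bigl(1-\frac{\mu_k}{z}\Bigr)_+^\rho\le
\sum_j\Bigl(1-\frac{\lambda_j}{w}\Bigr)_+^\rho\,
|\langle u_j,v_k\rangle|^2 .
\]
Sum over $k$ and apply Bessel's inequality in $L^2(y+\eps\omega)$:
\[
\sum_k\Bigl(1-\frac{\mu_k}{z}\Bigr)_+^\rho\le
\sum_j\Bigl(1-\frac{\lambda_j}{w}\Bigr)_+^\rho
\int_{\eps\omega}|u_j(y+x)|^2\,dx .
\]
Now integrate over $y\in\Omega_\eps$. For each $x\in\eps\omega$ we have
$\int_{\Omega_\eps}|u_j(y+x)|^2dy\le1$, so
\[
|\Omega_\eps|\sum_k\Bigl(1-\frac{\mu_k}{z}\Bigr)_+^\rho\le
\eps^d|\omega|\sum_j\Bigl(1-\frac{\lambda_j}{w}\Bigr)_+^\rho .
\]
As $\eps^d=(z/w)^{d/2}$, this says that
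$|\Omega_\eps|\,B_\omega(z)\le|\omega|\,B_\Omega(w)$. When $w\to\infty$ the
sets $\Omega_\eps$ increase to the open set $\Omega$, and \eqref{key}
follows. \hfill\qed

\subsection{Berezin-Li-Yau from Kac, for $\rho\ge1$}\label{hard}

Apply Lemma~\ref{slide} with $\omega=\Omega$, and then Fatou's lemma to
\eqref{average}. For every $z>0$,
\begin{equation}\label{chain}
B_\Omega(z)\le\liminf_{w\to\infty}B_\Omega(w)
\le\liminf_{t\to0+}K_\Omega(t).
\end{equation}
Hence $K_\Omega\le A$ implies $B_\Omega\le A$, and Theorem~\ref{main} is
proved. \hfill\qed

\subsection{Extension to sets of finite volume}

Boundedness can be relaxed to finite volume, which still makes the
spectrum discrete. The proof of Lemma~\ref{slide} did not use that $\Omega$
is bounded. If $\omega$ is unbounded, apply the lemma to
$\omega_n=\omega\cap\{|x|<n\}$. Every finite-dimensional subspace of
$C_c^\infty(\omega)$ lies in $H^1_0(\omega_n)$ for large $n$, so by the
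min-max principle each eigenvalue of $\omega_n$ decreases to the
corresponding eigenvalue of $\omega$. Thus $B_{\omega_n}(z)\to B_\omega(z)$
and $|\omega_n|\to|\omega|$, and \eqref{key} persists. Sections~\ref{easy}
and~\ref{hard} need no change.

\section{The Sharp Constant from the Cube}\label{constant}

So far we have neither assumed nor proved that the two inequalities hold
for any particular $A$. The lemma settles this too, and the asymptotic
formulas used in the earlier arguments come out as consequences.

\begin{corollary}\label{sharp}
Let $\Omega$ be a nonempty open set of finite volume and let $\rho\ge1$.
Then \eqref{kac} and \eqref{bly} hold precisely when $A\ge|\Omega|$, and
\[
\lim_{z\to\infty}B_\Omega(z)=\lim_{t\to0+}K_\Omega(t)=|\Omega|.
\]
\end{corollary}

\par\noindent\textbf{Proof.}
By Theorem~\ref{main}, $\sup B_\Omega=\sup K_\Omega$, and by \eqref{chain}
both limits exist and equal this supremum. Using \eqref{key} twice, with
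the two sets exchanged, shows that $\sup B_\Omega/|\Omega|$ does not depend
on $\Omega$. For the unit cube,
\[
K_{(0,1)^d}(t)=\Bigl(\sqrt{4\pi t}\,\sum_{n\ge1}e^{-\pi^2n^2t}\Bigr)^d .
\]
Comparison with $\int_0^\infty e^{-\pi^2x^2t}dx=(4\pi t)^{-1/2}$ places the
quantity in parentheses between $1-\sqrt{4\pi t}$ and $1$. The common value
of $\sup B_\Omega/|\Omega|$ is therefore $1$. \hfill\qed

\section{Remarks on Monotonicity and on P\'olya's Conjecture}\label{remarks}

\begin{itemize}
\item[(i)] We have bypassed Yang's inequality and the monotonicity theorem,
and do not claim new proofs of them. Monotonicity could not have given
Theorem~\ref{main} in its full range. For $\Omega=(0,\pi)$ and $1<z<4$,
$B_\Omega(z)$ is a constant multiple of $(z-1)^\rho z^{-\rho-1/2}$, which
decreases for $z>2\rho+1$. So $B_\Omega$ is not monotone when $\rho<3/2$.

\item[(ii)] Identity \eqref{average} holds for any positive sequence
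$\lambda_j\to\infty$ and any real $d>0$. Wherever monotonicity is known, it
supplies the first inequality in \eqref{chain}, and the equivalence follows
as before. This applies, with the adjusted exponent, to the Schr\"odinger
operators for which monotonicity is established in \cite{HH}.

\item[(iii)] P\'olya's copies of $\omega$ must be disjoint, and so they
leave gaps unless $\omega$ tiles. Ours overlap, and cover the part of
$\Omega$ away from the boundary evenly for every shape. The price is
convexity, the only point at which $\rho\ge1$ was used. For $\rho=0$,
inequality \eqref{bly} with $A=|\Omega|$ is P\'olya's conjecture, on which
the present argument gives nothing new.
\end{itemize}

\end{document}
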